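\documentclass[article,a4paper,oneside,11pt]{memoir}
\counterwithout{section}{chapter}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}

\title{A short proof of the general lower bound\\ for collaborative tree exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A team of $k$ deterministic agents with global communication has to visit all
  $n$ vertices of an unknown tree, starting from its root. Disser, Mousset,
  Noever, \v{S}kori\'c and Steger proved that every strategy has competitive
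  ratio $\Omega(\log k/\log\log k)$ whenever $k\le n\log^c n$ for a
  constant~$c$. For $k<\sqrt n$, their proof invokes an earlier theorem of
  Dynia, {\L}opusza\'nski and Schindelhauer.

  We give a short, self-contained proof for the entire range. The hard tree
  starts as a bundle of paths and then grows by one layer of leaves at a time,
  each layer being placed by the pigeonhole principle. The other lower bounds
  of Disser et al.\ follow from the same lemma in a few lines each.
\end{abstract}

\section{Introduction}

Exploring an unknown environment should be faster with many robots than with
one, but without a map the robots cannot tell where they will be needed.
Collaborative tree exploration, introduced by Fraigniaud et al.~\cite{FGKP},
is a basic model of this difficulty. Initially, $k$ agents stand at the root
of an unknown tree. In one round, all agents act simultaneously, and each of
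them crosses one edge or waits. The edges at a vertex become known to the
whole team as soon as some agent arrives there. The task is to visit every
vertex in as few rounds as possible.

We write $\T_{n,D}$ for the family of rooted trees of height $D$ on $n$
vertices. With a map, such a tree can be explored in $\mathcal O(n/k+D)$
rounds: cut a depth-first tour into $k$ nearly equal pieces, and let each agent
walk to its own piece and traverse it. This is optimal up to a constant factor.
The \emph{competitive ratio} of a strategy is the largest factor by which its
number of rounds exceeds the optimum with a map.

Dynia et al.~\cite{DLS} showed that deterministic strategies have competitive
ratio $\Omega(\log k/\log\log k)$ if $k<\sqrt n$. Disser et al.~\cite{DMNSS}
extended this to $k\le n\log^c n$, and also proved lower bounds for still
larger teams. As far as we know, these two papers contain the only proofs of
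the bound so far.

\subsection*{Our Results}

We reprove all the lower bounds of~\cite{DMNSS} from a single statement
(Lemma~\ref{lem:main}): if $2\le m\le D$ and $(1+mDk/n)^m\le k$, then $k$
agents can be kept busy for more than $(m-1)D/2$ rounds on a tree
in~$\T_{n,D}$.

The contribution is the simpler proof, and its ingredients have clear
precedents. From~\cite{DMNSS} we take the way to delay the agents: extend only
sparsely populated branches, by stars whose size is proportional to their
population, and wait for as long as it takes to walk down from the root. Long
paths that end in layers of leaves, each layer hanging from a vertex that is
visited late, appear in the jellyfish trees of~\cite{DLS}.

Two changes to the construction of~\cite{DMNSS} remove most of its analysis.
First, we build long paths only once, at the start, whereas~\cite{DMNSS}
inserts new paths at every stage. Second, we start with few branches, namely
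$q^{m-1}\le k/q$ for a suitable integer $q$, instead of spending half of the
vertices on them. The number of surviving branches is then always a power of
$q$, and all stages obey the same size bound. Thus there are no upper and lower
estimates for the number of survivors, and no geometric series to sum.
Moreover, one choice of parameters covers all $k\le n\log^c n$. This replaces
both the case distinction in~\cite{DMNSS} and the appeal to~\cite{DLS}.

\subsection*{Further Related Work}

Fraigniaud et al.~\cite{FGKP} achieved a competitive ratio of
$\mathcal O(k/\log k)$. Cosson and Massouli\'e lowered this to
$\mathcal O(\sqrt k)$~\cite{CM24} and recently to
$\mathcal O(\log^2k)$~\cite{CM26}. For the asynchronous variant, in which an
adversary decides which agent moves next, they also proved a lower bound of
$\Omega(\log^2k)$~\cite{CM25}. It does not carry over to simultaneous moves,
where the bound of~\cite{DLS,DMNSS} remains the best one known; see the
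overview in~\cite{CHMV}. For large teams, Dereniowski et al.~\cite{DDKPU}
showed that $Dn^{1+\eps}$ agents can finish in $\mathcal O(D)$ rounds, for
every fixed $\eps>0$.

\section{Results}

The statements in this section are due to Disser et al., and are numbered as in
the arXiv version of~\cite{DMNSS}. All strategies are deterministic, and all
logarithms are natural. For bounded $k$, the factor $\log k/\log\log k$ is read
as a constant. The main theorem is the following.

\begin{theorem}\label{thm:main}
  Fix a positive integer $c$. For all $n$ and $k$ with $1\le k\le n\log^c n$
  there is a height $D=D(n,k,c)$ such that every strategy with $k$ agents takes
  \[ \Omega\Big(\frac{\log k}{\log\log k}\cdot(n/k+D)\Big) \]
  rounds on some tree in $\T_{n,D}$. The implied constant depends only on~$c$.
\end{theorem}

Dividing by the optimum $\Theta(n/k+D)$ gives the bound on the competitive
ratio.

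\begin{corollary}
  For fixed $c$, every strategy with $k\le n\log^c n$ agents has competitive
  ratio $\Omega(\log k/\log\log k)$.
\end{corollary}

The next two statements limit what can be done with teams of the size used
in~\cite{DDKPU}.

\begin{theorem}\label{thm:eps}
  For every $\eps>0$ there is a height $D=D(\eps)$ such that, for all large
  $n$, every strategy with at most $Dn^{1+\eps}$ agents takes at least
  $D/(5\eps)$ rounds on some tree in~$\T_{n,D}$.
\end{theorem}

\begin{corollary}\label{cor:f}
  If $f(n)\ge0$ tends to zero, then there is a height $D=D(n)$ such that every
  strategy with $Dn^{1+f(n)}$ agents has competitive ratio $\omega(1)$
  on~$\T_{n,D}$.
\end{corollary}

The last two concern teams of linear size.

\begin{theorem}\label{thm:square}
  There is a height $D=D(n)=\omega(1)$ such that every strategy with $n$ agents
  takes at least $D^2/3$ rounds on some tree in~$\T_{n,D}$.
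\end{theorem}

\begin{theorem}\label{thm:any}
  Let $D_0=D_0(n)\le n^{o(1)}$. Every strategy with $k=\Theta(n)$ agents has
  competitive ratio $\omega(1)$ on the $n$-vertex trees of height at
  least~$D_0$.
\end{theorem}

\section{Runs of a strategy}

A strategy determines the moves of each round from what the agents have seen so
far. It may depend on $n$, $D$ and $k$, but we can run it on any tree, letting
the agents wait whenever it prescribes no move. \emph{Time $t$} is the moment
after $t$ rounds. In place of the exploration game of~\cite{DMNSS}, we use the
following standard fact.

\begin{observation}\label{obs}
  Suppose that $T'$ arises from $T$ by attaching new leaves to vertices that,
  in the run on $T$, are still unvisited at time $t$. Then the runs on $T$ and
  $T'$ coincide up to time~$t$.
\end{observation}

Indeed, until a modified vertex is visited, the agents see the same in both
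trees and therefore make the same moves.

A \emph{branch} of a rooted tree is a component that remains when the root is
deleted. An agent outside a branch needs at least $d$ rounds to reach a vertex
of depth $d$ in that branch.

\section{Lower bound construction}

\begin{lemma}\label{lem:main}
  Let $n,m,D$ be positive integers with $2\le m\le D$, and let $k\ge1$ be a
  real number with
  \begin{equation}\label{eq:hyp}
    \Big(1+\frac{mDk}{n}\Big)^m\le k.
  \end{equation}
  Then every strategy with at most $k$ agents takes more than $(m-1)D/2$ rounds
  on some tree in~$\T_{n,D}$.
\end{lemma}

\begin{proof}
  Put $q=\lfloor mDk/n\rfloor+1$, so that
  \begin{equation}\label{eq:q}
    q^{m-1}\le k/q\qquad\text{and}\qquad mDk/q<n.
  \end{equation}
  Let $L=D-m+1$, and define times by $t_L=0$ and $t_{d+1}=t_d+d$. For
  $d=L,\dots,D$ we construct a tree $T_d$ of height $d$ and a set $X_d$ of
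  $q^{D-d}$ leaves of depth $d$ (see Figure~\ref{fig}) such that
  \begin{quote}
    the leaves in $X_d$ lie in distinct branches and, in the run on $T_d$, are
    all unvisited at time~$t_d$.
  \end{quote}
  The tree $T_L$ consists of $q^{m-1}$ paths of length $L$ from the root, and
  $X_L$ is the set of their ends.

  Given $T_d$ and $X_d$ with $d<D$, run the strategy on $T_d$. For $v\in X_d$,
  let $a(v)$ be the number of agents in the branch of $v$ at time $t_d$. These
  numbers add up to at most $k$. So if we split $X_d$ into $q$ parts of equal
  size, some part $S$ has $\sum_{v\in S}a(v)\le k/q$. We obtain $T_{d+1}$ by
  attaching $d\cdot a(v)+1$ new leaves to every $v\in S$.

  By Observation~\ref{obs}, the run up to time $t_d$ is unchanged. During the
  next $d$ rounds, the $a(v)$ agents that were in the branch of $v\in S$ visit
  at most $d\cdot a(v)$ children of $v$. The other agents visit none, as these
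  children have depth $d+1$. Hence every $v\in S$ has a child that is unvisited
  at time $t_{d+1}$, and we form $X_{d+1}$ by picking one such child for each
  $v\in S$.

  By~\eqref{eq:q}, the tree $T_L$ has $Lq^{m-1}\le Dk/q$ edges, and each of the
  $m-1$ steps adds at most $dk/q+q^{m-1}\le Dk/q$ edges. Thus $T_D$ has at most
  $mDk/q<n$ edges, that is, at most $n$ vertices. To get exactly $n$, attach
  the missing vertices in the last step as further children of the one vertex
  in $S$, before picking $X_D$. The step remains valid, since it only needs $v$
  to have more than $d\cdot a(v)$ children.

  Now $T_D\in\T_{n,D}$, and the leaf in $X_D$ is unvisited at time
  \[ t_D=L+(L+1)+\dots+(D-1)=(m-1)\,\frac{L+D-1}{2}\ge\frac{(m-1)D}{2}. \qedhere \]
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[thick,
      v/.style={circle,fill,inner sep=0pt,minimum size=3.5pt},
      o/.style={circle,draw,thin,inner sep=0pt,minimum size=10pt}]
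    \node[v] (r) at (0,0) {};
    \foreach \x in {-3,-1,1,3} {
      \draw[dashed] (r) -- (\x,-1.8);
      \node[v] at (\x,-1.8) {};
      \node[o] at (\x,-1.8) {};
    }
    \foreach \x in {-3.6,-3.2,-2.8,-2.4} {
      \draw (-3,-1.8) -- (\x,-2.7);
      \node[v] at (\x,-2.7) {};
    }
    \draw (-1,-1.8) -- (-1,-2.7);
    \node[v] at (-1,-2.7) {};
    \node[o] at (-1,-2.7) {};
    \node[o] at (-2.8,-2.7) {};
    \foreach \x in {-3.6,-3.2,-2.8,-2.4,-2.0} {
      \draw (-2.8,-2.7) -- (\x,-3.6);
      \node[v] at (\x,-3.6) {};
    }
    \node[o] at (-2.0,-3.6) {};
    \node[anchor=west] at (3.8,-1.8) {$X_L$};
    \node[anchor=west] at (3.8,-2.7) {$X_{L+1}$};
    \node[anchor=west] at (3.8,-3.6) {$X_{L+2}=X_D$};
  \end{tikzpicture}
  \caption{The shape of $T_D$ for $q=2$ and $m=3$. Each dashed line is a path
  of length $L$, and the vertices of the sets $X_d$ are circled.}
  \label{fig}
\end{figure}

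\section{Consequences for competitiveness}

It remains to choose $m$ and $D$ and to check~\eqref{eq:hyp}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For bounded $k$ take $D=1$, since a star requires
  $\lceil(n-1)/k\rceil=\Omega(n/k+1)$ rounds. So let $k$ be large in terms of
  $c$, and write $\ell=\log k$. We have $k/n\le\ell^c$, because either $k\le n$
  or $\log n<\ell$. Choose
  \[ m=\Big\lfloor\frac{\ell}{(c+2)\log\ell}\Big\rfloor
     \qquad\text{and}\qquad D=m\lceil n/k\rceil. \]
  Then $2\le m\le\ell/2$, and~\eqref{eq:hyp} holds because
  \[ 1+mDk/n\le1+m^2(1+\ell^c)\le\ell^{c+2}\le k^{1/m}. \]
  Since $D\ge n/k$, Lemma~\ref{lem:main} gives a tree on which the strategy
  takes more than $(m-1)(n/k+D)/4$ rounds, and
  $m-1=\Omega(\log k/\log\log k)$.
\end{proof}

This completes the proof of the main theorem. We turn to the remaining
statements.

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
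  If $\eps\ge1/5$, take $D=1$. Otherwise let $m=D=\lceil1/\eps\rceil$ and
  $k=Dn^{1+\eps}$. As $\eps D<1+\eps$, the left side of~\eqref{eq:hyp} is
  $(1+D^3n^\eps)^D=o(k)$. So the lemma applies for large $n$, and
  $(D-1)/2\ge(1/\eps-1)/2\ge1/(5\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:f}]
  Let $m=D=\lfloor\min\{1/(2f(n)),\sqrt{\log n}\}\rfloor$, where $1/0=\infty$,
  and let $k=Dn^{1+f(n)}$. Then $m\to\infty$, and the left side
  of~\eqref{eq:hyp} is at most $(2D^3)^Dn^{Df(n)}\le n^{1/2+o(1)}\le k$ for
  large $n$. The optimum is $\mathcal O(D)$, so the competitive ratio
  is~$\Omega(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
  For bounded $n$ take a star. For large $n$ let $k=n$ and
  $m=D=\lfloor\log n/(2\log\log n)\rfloor$. Then
  $(1+D^2)^D\le(\log n)^{2D}\le n$, so the lemma gives more than
  $(D-1)D/2\ge D^2/3$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
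  Let $D=\lceil\max\{D_0,\log n\}\rceil$ and $r=1+D^2k/n$, so that
  $r\le n^{o(1)}$. Then $m=\min\{D,\lfloor\log k/\log r\rfloor\}$ tends to
  infinity, and the left side of~\eqref{eq:hyp} is at most $r^m\le k$. Again
  the optimum is $\mathcal O(D)$ and the competitive ratio is~$\Omega(m)$.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:main} also implies the technical lemma of~\cite{DMNSS}
  (Lemma~4.1 there). That lemma takes positive integers $n,L,m$ with
  $n\ge L\cdot16^m$ and asserts that any strategy with at most
  \[ k=\frac{n^{1+1/m}}{6L(m+1)^2(2L)^{1/m}} \]
  agents takes at least $L\binom m2$ rounds on some tree in $\T_{n,Lm}$. This
  is trivial for $m=1$. For $m\ge2$, put $D=Lm$ and $x=(n/(2L))^{1/m}\ge8$.
  Then $1+mDk/n\le1+x/6\le x/3$, and $(m+1)^2\le3^m$ gives
  $(x/3)^m\le x^{m+1}/(3(m+1)^2)=k$. Hence~\eqref{eq:hyp} holds, and
  $(m-1)D/2=L\binom m2$.
\end{remark}

\section{Conclusions}

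The lower bounds of~\cite{DMNSS} all come from repeating one step: at the
price of $Dk/q$ new vertices and a factor $q$ in the number of surviving
branches, the agents can be held up for one more walk down from the root. For
Theorem~\ref{thm:main}, a polylogarithmic $q$ makes these vertices affordable,
which allows about $\log k/\log q$ steps. The gap between
$\Omega(\log k/\log\log k)$ and the upper bound $\mathcal O(\log^2k)$
of~\cite{CM26} remains open.

\end{document}
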